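\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite,hyperref}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{ai}{AI Declaration}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{The Exact Bound for Orthogonal Pairs\\ in Maps Between Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every function $f:S^2\to S^1$ sends some two orthogonal vectors to points joined by an arc of length at most $\pi/2$. This removes the $\eps$ from a recent theorem of Noel, and it extends to functions $S^n\to S^{n-1}$. The constant is best possible, and the statement fails once a single great circle is deleted from $S^2$. The main step is to show that, up to Galois conjugation, every $4$-colouring of the orthogonality graph over $\Q(\sqrt2)$ comes from a regular octahedron.
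\end{abstract}

\section{Introduction}

Write $S^n$ for the set of unit vectors in $\R^{n+1}$. We prove the following theorem, which requires no regularity of $f$ whatsoever.

\begin{thm}
\label{th:main}
Let $n\geq2$ and $f:S^n\to S^{n-1}$. Then some orthogonal pair $x,y\in S^n$ satisfies $\langle f(x),f(y)\rangle\geq0$; that is, $f(x)$ and $f(y)$ are joined by an arc of length at most $\pi/2$.
\end{thm}

Noel~\cite{Noel26} proved the case $n=2$ with $\pi/2+\eps$ in place of $\pi/2$, for every $\eps>0$. To see that Theorem~\ref{th:main} is sharp, write $x=(\bar x,x_{n+1})$ and let $f(x)=\pm\bar x/|\bar x|$. Use the sign of $x_{n+1}$ if $x_{n+1}\neq0$, and otherwise a sign that makes the first coordinate non-positive. Send the two poles to $(1,0,\dots,0)$. Orthogonal vectors satisfy $\langle\bar x,\bar y\rangle=-x_{n+1}y_{n+1}$. Hence $\langle f(x),f(y)\rangle\leq0$ for every orthogonal pair, with strict inequality unless $x$ or $y$ is on the equator. Every countable set avoids some equator, so the theorem fails on every countable subset of $S^n$. In particular, unlike the statement with $\eps$, it is not witnessed by any finite configuration.

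The problem comes from graph colouring. Let $P$ be the real projective plane, and let $\cO$ be the graph on $P$ in which orthogonal points are adjacent. Noel's theorem says that $\cO$ has circular chromatic number four, as conjectured by Ghebleh~\cite{Ghebleh07}. The chromatic number of $\cO$ is also four~\cite{KochenSpecker67,GodsilZaks88}. For $j\in\Z_4$, let $\Delta_j$ be the open triangle of points $(x_1:x_2:1)$ with $j\pi/2<\arg(x_1+ix_2)<(j+1)\pi/2$. These triangles correspond to the pairs of opposite faces of a regular octahedron. A colouring $c$ of a subset of $P$ is \emph{octahedral} if, for some $\rho\in O(3)$, we have $\rho x\in\overline{\Delta_{c(x)}}$ for all $x$ in the subset.

Holmsen and Lee~\cite{HolmsenLee16} asked whether every proper $4$-colouring of $\cO$ is octahedral. We do not settle their question, but we answer its analogue over the field $k:=\Q(\sqrt2)$. Let $P(k)$ and $P(\Q)$ be the sets of points with coordinates in $k$ and in $\Q$, and let $\sigma$ be the non-trivial automorphism of $k$.

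\begin{thm}
\label{th:rigid}
Let $c:P(k)\to\Z_4$ give distinct colours to orthogonal points. Then $c$ or $c\circ\sigma$ is octahedral. In particular, the restriction of $c$ to $P(\Q)$ is octahedral.
\end{thm}

In Section~\ref{sec:reduction}, we derive Theorem~\ref{th:main} from Theorem~\ref{th:rigid} by comparing rotated copies of $P(\Q)$. Section~\ref{sec:measurable} classifies the measurable $4$-colourings of $\cO\times\cO$. It uses a theorem from~\cite{HolmsenLee16} and the odd cycles near the equator from~\cite{Noel26}, which have precursors in~\cite{Lovasz79,CherkashinVoronov24}. Section~\ref{sec:lattice} proves Theorem~\ref{th:rigid} by turning an arbitrary colouring of $P(k)$ into a measurable one. Passing from arbitrary to measurable colourings is the strategy of recent work on Euclidean distance graphs~\cite{Davies26,OpenAI26,KKV26}. Our argument, which counts orthogonal lattice vectors, does not rely on those results.

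\section{A Reduction}
\label{sec:reduction}

Let $\dist$ be the angular metric on $P$, and let $e^\perp$ be the line of points orthogonal to $e$. A \emph{chart centred at $e$} identifies $P\setminus e^\perp$ with $\mathbb{C}$ by central projection onto the tangent plane at $e$. In such a chart, $|z|=\tan\dist(e,z)$, and $z\perp w$ if and only if $\re(z\bar w)=-1$. The points of $e^\perp$ are the directions in $\mathbb{C}$, and perpendicular directions are orthogonal points.

A \emph{longitude} with \emph{pole} $e$ is the function $\arg z$ in such a chart. It is determined by its pole up to a sign and an additive constant. Its \emph{equator} is $e^\perp$, and the points outside $\{e\}\cup e^\perp$ are \emph{ordinary}. The \emph{meridian} at $a$ is the closure of the set of points of longitude $a$, which is a segment of length $\pi/2$. Let $\Delta(a)$ be the set of points with longitude in $(a,a+\pi/2)$.

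A \emph{net} is a set $gP(\Q)$ with $g\in O(3)$, and its \emph{unit points} are the images of the rational unit vectors. The unit points of a net are dense in $P$, and its orthogonal pairs are dense among all orthogonal pairs. Call an angle \emph{Pythagorean} if its sine and cosine are rational. Such angles are dense, and two points at Pythagorean distance are unit points of a common net.

For the next three lemmas, suppose that $f:P\to\R/2\pi\Z$ sends every orthogonal pair to points at distance greater than $\pi/2$.

\begin{lem}
\label{lem:net}
For every net $\cN$, there are a longitude $\lambda_\cN$ and a continuous non-decreasing function $\psi_\cN:\R\to\R$ with $\psi_\cN(\theta+\pi/2)=\psi_\cN(\theta)+\pi/2$ such that every $x\in\cN$ lies on the meridian at $\psi_\cN(f(x))$.
\end{lem}

\begin{proof}
For $\theta\in\R$, put $c_\theta(x)=j$ if $f(x)-\theta\in[j\pi/2,(j+1)\pi/2)$. This is a proper colouring of $\cO$, so it is octahedral on $\cN$ by Theorem~\ref{th:rigid}. Let $\Delta_j^\theta$ be its open triangles, and choose $\lambda_\cN$ so that $\Delta_j^0=\Delta(j\pi/2)$.

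Suppose that $\Delta_j^\theta=\Delta(a+j\pi/2)$ for all $j$, and let $\theta\leq\theta'\leq\theta+\pi/2$. Since $c_{\theta'}(x)=j$ implies $c_\theta(x)\in\{j,j+1\}$, the triangle $\Delta_j^{\theta'}$ lies in the interior of $\overline{\Delta^\theta_j\cup\Delta^\theta_{j+1}}$. So the equator misses all four triangles $\Delta_j^{\theta'}$, and it must be one of their three boundary lines. Thus $\Delta_j^{\theta'}=\Delta(a_j+j\pi/2)$ with $a\leq a_j\leq a+\pi/2$. As these triangles are disjoint, the $a_j$ are equal. This gives a non-decreasing function $\psi$, commuting with translation by $\pi/2$, such that $\Delta_j^\theta=\Delta(\psi(\theta)+j\pi/2)$.

Suppose that $\psi$ jumps over an open interval $I$ at $\theta$. A point of $\cN$ with longitude in $I$ lies in $\Delta_0^{\theta-\eta}\cap\Delta_3^{\theta+\eta}$ for all small $\eta>0$, so its value under $f$ is $\theta$. Likewise, longitudes in $I+\pi/2$ give the value $\theta+\pi/2$. The longitudes of an orthogonal pair can differ by any angle slightly above $\pi/2$. So $\cN$ contains an orthogonal pair with one point of each kind, a contradiction. Thus $\psi$ is continuous.

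Finally, $x\in\overline{\Delta(\psi(\theta))}$ whenever $f(x)-\pi/2<\theta\leq f(x)$. By continuity, these sets intersect in the meridian at $\psi(f(x))$.
\end{proof}

Fix $\lambda_\cN$ and $\psi_\cN$ for each net. If $x,y\in\cN$, the point $y$ is ordinary, and $I=(j\pi/2,(j+1)\pi/2)$ for an integer $j$, then the lemma gives, modulo $2\pi$,
\begin{equation}
\label{eq:quadrant}
\lambda_\cN(y)-\psi_\cN(f(x))\in I\quad\Longrightarrow\quad f(y)-f(x)\in I.
\end{equation}

We now compare two nets $\cN_1$ and $\cN_2$ with a common unit point $e$. Subtracting a constant from $f$, assume that $f(e)=0$. Call $z$ \emph{positive} if $f(z)\in(-\pi/2,\pi/2)$ and \emph{negative} if $f(z)\in(\pi/2,3\pi/2)$. In both cases, let $\bar f(z)\in(-\pi/2,\pi/2)$ be congruent to $f(z)$ modulo $\pi$. All points of $e^\perp$ are negative. Each line $x^\perp$ is mapped into the open semicircle opposite to $f(x)$, and therefore
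\begin{equation}
\label{eq:rule}
\begin{gathered}
\text{if $z,z',w$ are collinear, $z$ is positive and $z',w$ are negative, then}\\
\text{$\bar f(z')$ and $\bar f(w)$ lie strictly on the same side of $\bar f(z)$.}
\end{gathered}
\end{equation}

Rational reflections act transitively on rational unit vectors. So, in a chart centred at $e$, the net $\cN_j$ consists of a set $\omega_j\Q(i)$ with $|\omega_j|=1$, together with the directions of its elements. Let $\cN_0$ be the net given in this way by a square root $\omega_0$ of $\omega_1\omega_2$. Write $\lambda_j$ and $\psi_j$ for the functions attached to $\cN_j$.

For $u\in\Q(i)$ with $|u|=1$, the reflection
\[s_u(z):=\omega_1\omega_2u\bar z\]
maps $\cN_1$ onto $\cN_2$ and preserves $\cN_0$. Let $w_u\in\cN_0$ be the direction perpendicular to its axis. Then $z$, $s_u(z)$ and $w_u$ are collinear, and $w_u\perp w_{-u}$. On a circle of rational radius about $0$, each point of $\cN_1$ is sent to each point of $\cN_2$ by some $s_u$.

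\begin{lem}
\label{lem:pole}
All of the longitudes $\lambda_\cN$ have the same pole.
\end{lem}

\begin{proof}
Let $\delta_\cN(x)\in[0,\pi/4]$ be the distance from $x$ to the union of the pole and the equator of $\lambda_\cN$. We first show that $\delta_{\cN_1}(e)=\delta_{\cN_2}(e)$ in the setting above. If not, then by symmetry we may choose a rational $r$ with $\delta_{\cN_2}(e)<\arctan r<\delta_{\cN_1}(e)$. Let $\Gamma$ be the circle $|z|=r$.

Let $[\alpha,\beta]$ be the set on which $\psi_1$ equals $\psi_1(0)$. Then $\alpha\leq0\leq\beta$ and $\beta-\alpha<\pi/2$. The meridian of $\lambda_1$ through $e$ crosses $\Gamma$ at right angles in two ordinary points $\pm z^*$. By Lemma~\ref{lem:net}, as $z\in\Gamma\cap\cN_1$ approaches either of them, $f(z)$ tends to $\alpha$ from one side and to $\beta$ from the other.

The meridian of $\lambda_2$ at $\psi_2(0)$ contains $e$ and has an endpoint inside $\Gamma$. Its continuation beyond that endpoint crosses $\Gamma$ at right angles, in an ordinary point of longitude $\psi_2(0)+\pi$. Near this point, $\lambda_2$ is strictly monotone along $\Gamma$, and the points of $\cN_2$ are negative by \eqref{eq:quadrant}. Choose a non-trivial closed arc $J\subseteq\Gamma$ there on which $\lambda_2$ avoids $\psi_2(\pi+\alpha)$ and $\psi_2(\pi+\beta)$. Then $\bar f(J\cap\cN_2)$ lies in a compact subset of one of the intervals
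\[(-\pi/2,\alpha),\qquad(\alpha,\beta),\qquad(\beta,\pi/2).\]
Call this interval $I$. Its length is at most $\pi/2$.

Choose $u$ so that the point $s_u(z^*)=s_{-u}(-z^*)$ is interior to $J$. Apply \eqref{eq:rule} to $z$, $s_u(z)$ and $w_u$, and let $z\in\Gamma\cap\cN_1$ approach $z^*$ from each side. This shows that $\bar f(w_u)\in\overline I$. The same argument at $-z^*$ shows that $\bar f(w_{-u})\in\overline I$. So the values of $f$ at the orthogonal points $w_u$ and $w_{-u}$ are within $\pi/2$ of each other, a contradiction.

We may therefore define $\delta(x):=\delta_\cN(x)$, where $\cN$ is any net having $x$ as a unit point. If $\dist(x,y)$ is Pythagorean, then $|\delta(x)-\delta(y)|\leq\dist(x,y)$. For arbitrary $x\neq y$, there is a point at the same Pythagorean distance $t\leq\dist(x,y)$ from both of them. Hence $|\delta(x)-\delta(y)|\leq2\dist(x,y)$. For each net $\cN$, the continuous functions $\delta$ and $\delta_\cN$ agree on a dense set, and so everywhere. The pole of $\lambda_\cN$ is thus the unique isolated zero of $\delta$.
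\end{proof}

Fix a longitude $\lambda$ with this pole. Each $\lambda_\cN$ equals $\epsilon_\cN\lambda$ plus a constant, where $\epsilon_\cN\in\{1,-1\}$.

\begin{lem}
\label{lem:sign}
All of the signs $\epsilon_\cN$ are equal.
\end{lem}

\begin{proof}
First suppose that $\cN_1$ and $\cN_2$ share a unit point $e$ whose distance from the pole is in $(0,\pi/4)$. Keep the notation above and write $\epsilon_j=\epsilon_{\cN_j}$. If $\epsilon_1\neq\epsilon_2$, then by symmetry we may assume that $\epsilon_0=\epsilon_1$.

Choose the chart centred at $e$ so that the pole is $-s$ with $0<s<1$. The equator is then the line $\re z=1/s$. By \eqref{eq:quadrant}, a point $z$ of one of our nets on the unit circle $\Gamma$ is positive if $\re z>-s$ and negative if $\re z<-s$. Let $m(z)$ be the slope of the line joining $z$ to the pole. After reflecting the chart if necessary, $\tan(\lambda(z)-\lambda(e))=\kappa\, m(z)$ for a constant $\kappa>0$. So every ordinary $z\in\cN_j$ of finite slope satisfies
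\[\psi_j(\bar f(z))=\psi_j(0)+\epsilon_j\arctan(\kappa\, m(z)).\]
In particular, $\bar f(z)$ has the sign of $\epsilon_jm(z)$ when $m(z)\neq0$. For all but countably many slopes $m$, this equation determines a unique value $A_j(m)$ of $\bar f$, and $\bar f(z)\to A_j(m)$ as $m(z)\to m$. The function $A_j$ is injective.

Choose such slopes $m_2>0$ and then $m_1<0$, with $m_1$ very close to $0$ and $A_1(m_1)\neq A_2(m_2)$. Both values have sign $-\epsilon_1$. The line through the pole with slope $m_j$ meets $\Gamma$ in a right point $z_j^+$ and a left point $z_j^-$. Since $z_1^\pm$ is close to $\pm1$, the chords $z_1^+z_2^-$ and $z_2^+z_1^-$ both have positive slope.

Let $j$ be the index for which $|A_j(m_j)|$ is smaller. Take $z\in\Gamma\cap\cN_j$ close to $z_j^+$ and $z'\in\Gamma\cap\cN_{3-j}$ close to $z_{3-j}^-$. The direction $w$ of $zz'$ belongs to $\cN_0$ and has positive slope, so $\bar f(w)$ has sign $\epsilon_1$. Then $\bar f(z)$ lies between $\bar f(z')$ and $\bar f(w)$, contrary to \eqref{eq:rule}. Thus $\epsilon_1=\epsilon_2$.

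Given any two nets, take unit points $x$ and $y$ of them which are close to each other and at distance about $\pi/8$ from the pole. Take a nearby point $z$ at Pythagorean distance from both, and apply the case above at $x$, $z$ and $y$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
A counterexample with $n=2$ gives a function $f$ as above, by choosing one vector from each antipodal pair. By Lemma~\ref{lem:sign}, we may assume that every $\epsilon_\cN$ is $1$. We claim that, for all ordinary $x$ and $y$, modulo $2\pi$,
\begin{equation}
\label{eq:monotone}
\lambda(y)-\lambda(x)\in(0,\pi)\quad\Longrightarrow\quad f(y)-f(x)\in(0,\pi).
\end{equation}
Indeed, the points $z$ for which $\lambda(z)-\lambda(x)$ and $\lambda(y)-\lambda(z)$ both lie in $(0,\pi/2)$ form a non-empty open set. The map $z\mapsto(\dist(x,z),\dist(z,y))$ is open away from three lines, so we can choose such a $z$ with both distances Pythagorean. Now apply \eqref{eq:quadrant} twice.

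For each $t$, choose an ordinary point $x_t$ of longitude $t$, and assume that $f(x_0)=0$. For $0<t<\pi$, both $f(x_t)$ and $f(x_{t+\pi})-\pi$ lie in $(0,\pi)$ by \eqref{eq:monotone}. Let $I_t$ be the closed interval between them. If $0<t<t'<\pi$, then \eqref{eq:monotone} shows that each endpoint of $I_t$ is smaller than each endpoint of $I_{t'}$. So the $I_t$ are uncountably many disjoint intervals, and one of them is a single point. For this $t$, the values $f(x_t)$ and $f(x_{t+\pi})$ are antipodal. A point orthogonal to both $x_t$ and $x_{t+\pi}$ has its value within $\pi/2$ of one of them, a contradiction.

Now let $f$ be a counterexample with $n\geq3$, and fix $e\in S^n$. For $x\perp e$, let $g(x)$ be the projection of $f(x)$ onto $f(e)^\perp$. If $x$, $y$ and $e$ are pairwise orthogonal, then
\[\langle g(x),g(y)\rangle=\langle f(x),f(y)\rangle-\langle f(x),f(e)\rangle\langle f(y),f(e)\rangle<0.\]
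So $g$ never vanishes and $g/|g|$ is a counterexample for $n-1$. The theorem follows by induction.
\end{proof}

It remains to prove Theorem~\ref{th:rigid}.

\section{Measurable Colourings of the Product}
\label{sec:measurable}

The two real embeddings of $k$ lead us to $P\times P$, where two points are adjacent if they are orthogonal in both coordinates. We will need the following special case of a theorem of Holmsen and Lee.

\begin{thm}[{\cite[Theorem~1]{HolmsenLee16}}]
\label{th:HL}
A proper $4$-colouring of $\cO$ in which every colour class has non-empty interior is octahedral.
\end{thm}

Give $P\times P$ the uniform probability measure, and let $Tb(z)$ be the mean of $b$ over the torus $z^\perp$ of neighbours of $z$. The operator $T$ is self-adjoint. Averaging over the points at distance $t$ in both coordinates multiplies a product of spherical harmonics of degrees $l$ and $l'$ by $L_l(\cos t)L_{l'}(\cos t)$, where $L_l$ is the Legendre polynomial. We have the standard bounds
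\begin{equation}
\label{eq:legendre}
L_l(0)^2\leq 1/(l+1),\qquad |L_l(\cos t)|\leq1,\qquad 1-L_l(\cos t)\leq l^2t^2.
\end{equation}
In particular, $T$ is compact. After two random steps in $\cO$, the distance from the starting point is uniform in $[0,\pi/2]$. So $T^2$ is given at every point by the kernel
\begin{equation}
\label{eq:kernel}
\frac{4}{\pi^2\sin\dist(x,y)\,\sin\dist(x',y')},
\end{equation}
which is at least $4/\pi^2$ and belongs to $L^{3/2}$ as a function of $(y,y')$.

\begin{thm}
\label{th:measurable}
Let $A_0,\dots,A_3$ be Borel sets covering almost all of $P\times P$, with $\langle1_{A_j},T1_{A_j}\rangle=0$ for each $j$. Then, possibly after swapping the factors, there is $\rho\in O(3)$ such that $A_j=\rho^{-1}\Delta_j\times P$ for each $j$, up to null sets.
\end{thm}

\begin{proof}
Let $u_j:=T1_{A_j}$, which vanishes almost everywhere on $A_j$.

\medskip\noindent\emph{Step 1: almost everywhere, only one $u_j$ vanishes.} The idea is that a function with half a derivative in $L^2$ cannot jump; compare~\cite{BBM00}. Suppose that $Z:=\{u_0=u_1=0\}$ has measure $\mu>0$. Then $T1_Z$ vanishes almost everywhere on $A_0\cup A_1$. So, by \eqref{eq:kernel}, $u_2+u_3\geq T^21_Z\geq\nu:=4\mu/\pi^2$ almost everywhere. Thus, up to null sets, $g:=u_3-u_2$ is at least $\nu$ on $A_2$ and at most $-\nu$ on $A_3$.

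Let $t=\pi/(2m)$ for a large integer $m$. Choose $z$ and then $w_0\in z^\perp$ uniformly at random. Orient the two factors of $z^\perp$ at random, and obtain $w_j$ by moving $w_0$ a distance $jt$ along each of them. Each pair $(z,w_j)$ is a uniformly random edge, and so is $(w_0,w_m)$. If $z\in Z$, then almost surely all $w_j$ lie in $A_2\cup A_3$, with $w_0$ and $w_m$ in different sets. In that case $|g(w_j)-g(w_{j+1})|\geq2\nu$ for some $j<m$. Hence
\[\E|g(w_0)-g(w_1)|^2\geq4\nu^2\mu/m.\]
On the other hand, let $b_{l,l'}$ be the harmonic components of $1_{A_3}-1_{A_2}$. By \eqref{eq:legendre},
\[\E|g(w_0)-g(w_1)|^2\leq2\sum_{l,l'}\frac{\min\{2,(l+l')^2t^2\}}{l+l'+1}\,\|b_{l,l'}\|_2^2.\]
Each fraction is at most $2t$, and is $o(t)$ for fixed $l$ and $l'$. So the sum is $o(1/m)$ by dominated convergence, a contradiction.

It follows that $A_j=\{u_j=0\}$ up to a null set, and that these sets are essentially disjoint. None of them is null, since $u_j$ would then vanish almost everywhere.

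\medskip\noindent\emph{Step 2: the sets are essentially open.} Let $F_j:=T\bigl(\prod_{i\neq j}u_i\bigr)$. If we replace each $1_{A_i}$ by a continuous function $b_i$ with values in $[0,1]$, then $F_j$ changes at each point by at most
\[\sum_iT^2|1_{A_i}-b_i|=O\Bigl(\sum_i\|1_{A_i}-b_i\|_3\Bigr),\]
by \eqref{eq:kernel} and H\"older's inequality. So $F_j$ is a uniform limit of continuous functions. By Step~1, up to null sets, $\prod_{i\neq j}u_i$ is positive exactly on $A_j$, and hence $F_j$ is positive exactly off $A_j$. The open set
\[U_j:=\{z:F_i(z)>0\text{ for all }i\neq j\}\]
therefore differs from $A_j$ by a null set. The $U_j$ are non-empty and disjoint, and their union has full measure. No $U_j$ contains an edge, since an open set containing an edge contains a positive measure of edges.

\medskip\noindent\emph{Step 3: only one coordinate matters.} Let $Y_j$ be the closed set of $y\in P$ for which $\{y\}\times P$ misses every $U_i$ with $i\neq j$. Define $Y_j'$ in the same way for the second coordinate. We claim that
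\begin{equation}
\label{eq:cross}
U_j\subseteq(Y_j\times P)\cup(P\times Y_j').
\end{equation}
We may take $j=0$. Let $(y,y')\in U_0$ and, for large $m\equiv3\pmod4$, put $\alpha=(m+1)\pi/(2m)$. As in~\cite{Noel26}, the points $|\cos\alpha|^{-1/2}e^{ia\alpha}$, for $a\in\Z_m$, form an $m$-cycle $C$ in a chart centred at $y$. It converges to $y^\perp$ in the Hausdorff metric as $m\to\infty$. Define $C'$ from $y'$ in the same way. For large $m$, every point of $C\times C'$ has a neighbour in $U_0$. After tiny random rotations of the two cycles, $C\times C'$ is therefore properly coloured by $U_1$, $U_2$ and $U_3$.

Either every row $C\times\{b'\}$ or every column $\{b\}\times C'$ uses all three colours. This fact goes back to El-Zahar and Sauer~\cite{ElZaharSauer85}, and we include a proof. Lift the colouring to the square grid $\{(a,a')\in\Z^2:a+a'\text{ even}\}$, whose edges are diagonal steps. There it is the reduction modulo $3$ of an integer function $h$ that changes by $\pm1$ along each edge. Translations by $(m,m)$ and by $(m,-m)$ change $h$ by odd constants. So translation by $(2m,0)$ or by $(0,2m)$ changes $h$ by a non-zero constant. In the first case, $h$ is unbounded along every row and moves in steps of $0$ or $\pm2$, so it takes all values modulo $3$. The second case is symmetric.

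Suppose that the row case occurs for infinitely many $m$. In the limit, $y^\perp\times\{x'\}$ meets $\overline{U_1}$, $\overline{U_2}$ and $\overline{U_3}$ for every $x'\perp y'$. Given any $y''\in P$, choose $x'$ orthogonal to both $y'$ and $y''$. Then $(y,y'')$ has a neighbour in $\overline{U_i}$ for $i=1,2,3$, and so it is not in $U_i$. Thus $y\in Y_0$. The column case gives $y'\in Y_0'$, which proves \eqref{eq:cross}.

By \eqref{eq:cross}, for each $j$, at least one of $Y_j$ and $Y_j'$ has non-empty interior. For $i\neq j$, the set $Y_j\times Y_i'$ misses the dense set $\bigcup_lU_l$, so $Y_j$ and $Y_i'$ cannot both have non-empty interior. After swapping the factors if necessary, it follows that every $Y_j'$ is nowhere dense, and then $U_j\subseteq Y_j\times P$. Hence $A_j=V_j\times P$ up to a null set, where $V_j$ is the projection of $U_j$ to the first factor.

The $V_j$ are non-empty open independent sets of $\cO$ whose union has full measure. A small random rotation moves any given finite set into this union, while keeping the points of each $V_j$ inside $V_j$. By compactness, the $V_j$ extend to a proper $4$-colouring of $\cO$. Theorem~\ref{th:HL} now completes the proof.
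\end{proof}

\section{Independent Sets of Lattice Vectors}
\label{sec:lattice}

The plan is to take a limit of a colouring of $P(k)$ that records both the real position of a vector and its congruence classes. We show that the limit is still proper, discard the congruence information, apply Theorem~\ref{th:measurable}, and finally return to individual points.

Let $R:=\Z[\sqrt2]$, a principal ideal domain. We view $R^m$ as a lattice in $\R^m\times\R^m$ through $x\mapsto(x,x^\sigma)$. Let $\|(x,x')\|:=\max\{|x|,|x'|\}$, and let $B(t)$ be the ball of radius $t$ in this norm. Multiplying by a unit of $R$ makes any non-zero vector \emph{balanced}, meaning that $|x|\asymp|x^\sigma|$. Consequently, an element of norm $h$ divides $O(t^{2m}/h^m)$ non-zero vectors of $R^m\cap B(t)$. For $m\geq2$, summing over ideals shows that the coordinates of a random such vector have a gcd of norm greater than $H$ with probability tending to zero as $H\to\infty$.

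For a prime $\fp$ of $R$, let $R_\fp$ and $k_\fp$ be the completions, and let $q_\fp=|R/\fp|$. Let $P_\fp$ be the projective plane over $k_\fp$, with its $GL_3(R_\fp)$-invariant probability measure. Let $T_\fp$ be the self-adjoint operator that averages over the orthogonal line. Put
\[X:=P\times P\times\prod_\fp P_\fp,\qquad \bT:=T\otimes\bigotimes_\fp T_\fp,\qquad Y:=B(1)\times\prod_\fp R_\fp^3,\]
where $B(1)\subseteq\R^3\times\R^3$ and $Y$ has the uniform probability measure. Projectivization is a measure-preserving map $Y\to X$, defined and continuous wherever all components are non-zero. For a function $G$ on $Y$, let $G^\flat$ be the function on $X$ obtained by averaging $G$ over the fibres.

Below, $N$ tends to infinity along a sequence, and all objects may depend on $N$. Let $\Lambda$ be an $R$-module with $pR^3\subseteq\Lambda\subseteq R^3$, where $p$ is a rational prime, $p\to\infty$ and $p=o(N)$. The points $(z/N,z)$ with $z\in\Lambda\cap B(N)$ become equidistributed in $Y$. A uniformly bounded function $g$ on $\Lambda$ has \emph{profile} $G\in L^\infty(Y)$ \emph{at scale $N$} if
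\[\E_{z\in\Lambda\cap B(N)}\,g(z)\varphi(z/N,z)\to\int_YG\varphi\]
for every continuous $\varphi$. The same then holds for bounded, almost everywhere continuous $\varphi$. Profiles exist along subsequences. The profile of a set is that of its indicator function, and $\Lambda=R^3$ unless stated otherwise.

Our first lemma says that a function with a small profile has a small mean on most lattice planes.

\begin{lem}
\label{lem:planes}
For all $C\geq1$ and $\eps>0$, there is $\eps'>0$ with the following property. Let $\Lambda$ be as above, with $p\leq N^\gamma$ for a constant $\gamma<1$, and let $K=\log\log N$. If $g:\Lambda\to[-1,1]$ vanishes outside $B(N)$ and has a profile $G$ with $\|G\|_2\leq\eps'$, then
\[\limsup\ \E_{u,v\in\Lambda\cap B(CN/K)}\bigl|\E_{a,b\in R\cap B(CK)}\,g(au+bv)\bigr|^2\leq\eps.\]
\end{lem}

\begin{proof}
Implied constants may depend on $C$. The expression equals $\E\,g(z)g(z')$, where $z=au+bv$ and $z'=a'u+b'v$. Let $d=a'b-ab'$ and fix a small $\delta>0$. Outside an event whose limiting probability tends to zero with $\delta$, we have
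\[|a'|,|a'^\sigma|\geq\delta K,\qquad|d|,|d^\sigma|\geq\delta K^2,\qquad|R/(a',b')|\leq1/\delta.\]
Fix coefficients with these properties.

There is a positive integer $D=N^{o(1)}$ divisible by all possible non-zero values of $d$. Let $J\sim\delta^2N$ be a multiple of $pD$, and tile $\R^3\times\R^3$ by translates of a fundamental parallelepiped of $R^3$ scaled by $J$. Let $E_dg(x)$ be the mean of $g$ over the points of $x+d\Lambda$ in the same tile as $x$.

Replacing $(u,v)$ by $(u+bh,v-ah)$, with $h\in\Lambda$, fixes $z$ and adds $dh$ to $z'$. Call two pairs equivalent if they are related in this way and their values of $z'$ lie in the same tile. The classes have diameter $O(\delta N/K)$. So all but an $O(\delta)$ fraction of our pairs have their whole class in the range of averaging, and
\[\E_{u,v}\,g(z)g(z')=\E_{u,v}\,g(z)E_dg(z')+O(\delta).\]

Let $n_0=|\Lambda\cap B(N)|$, so that there are $\asymp n_0^2/K^{12}$ pairs $(u,v)$. Two pairs with the same $z'$ differ by $(b'h,-a'h)/\gcd(a',b')$, where $h\in\Lambda$. Taking the gcd to be balanced, we have $\|h\|=O_\delta(N/K^2)$. Thus $z'$ takes each value with probability $O_\delta(1/n_0)$. By the Cauchy--Schwarz inequality,
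\[|\E_{u,v}\,g(z)g(z')|\leq O_\delta(\|E_dg\|)+O(\delta),\qquad\text{where }\|F\|^2:=n_0^{-1}\sum_{x\in\Lambda}|F(x)|^2.\]
It now suffices to show that the mean of $\|E_dg\|^2$ over $a$ and $b$, omitting terms with $d=0$, is at most $\|G\|_2^2+o(1)$.

On each tile, expand $E_Dg$ in the characters $\chi$ of $\Lambda/D\Lambda$. This splits $\|E_Dg\|^2\leq1$ into non-negative weights $w(\chi)$. Let $\mathfrak r_\chi$ be the ideal of those $r$ for which $\chi$ is trivial on $r\Lambda$. Then $\|E_dg\|^2$ is the sum of the $w(\chi)$ with $d\in\mathfrak r_\chi$.

Fix $H$. The characters with $|R/\mathfrak r_\chi|\leq H$ factor through $\Lambda/H!\Lambda=R^3/H!R^3$. There are boundedly many relevant tiles, so these characters have total weight at most $\|G\|_2^2+o(1)$, by the definition of a profile and Bessel's inequality. For any other $\chi$, one of the ideals $\{r:ra'\in\mathfrak r_\chi\}$ and $\{r:rb'\in\mathfrak r_\chi\}$ has index at least $\sqrt{\delta H}$, because their intersection has index at least $\delta H$. Conditioning on $a$ or on $b$, we find that $d\in\mathfrak r_\chi$ with probability $O((\delta H)^{-1/2}+K^{-2})$. Letting $H\to\infty$ finishes the proof.
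\end{proof}

To apply Lemma~\ref{lem:planes}, we need short bases.

\begin{lem}
\label{lem:basis}
Let $L\subseteq R^3$ have an $R$-basis of two vectors with cross product $w$. If $L\cap B(t)=\{0\}$, then $L$ has a basis $u,v\in B(O(\|w\|/t))$ with $u\times v=w$.
\end{lem}

\begin{proof}
As a lattice of rank four, $L$ has covolume $8|w||w^\sigma|$. By Minkowski's theorem, it contains a non-zero $u$ with $\|u\|=O(\|w\|^{1/2})$, which we may take to be balanced and primitive in $L$. Since $\|u\|>t$, we get $\|u\|=O(\|w\|/t)$. Extend $u$ to a basis with $u\times v=w$. In both embeddings, the component of $v$ orthogonal to $u$ has length $O(\|w\|/t)$. Subtracting an $R$-multiple of $u$ makes the other component $O(\|u\|)$.
\end{proof}

The next lemma is the core of this section.

\begin{lem}
\label{lem:mixing}
Let $A\subseteq R^3\setminus\{0\}$ contain no orthogonal pair, and let $1<\beta\leq1.1$. If $A$ has profile $G$ at scale $N$ and profile $G'$ at scale $M=N^\beta$, then $\langle G^\flat,\bT G'^\flat\rangle=0$.
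\end{lem}

\begin{proof}
Suppose that this inner product is $\eta>0$. Let $K=\log\log N$ and $n=N/K$. Choose a prime $p\equiv3\pmod8$ with $p\asymp n^2/M$. Then $M^{0.8}\leq p\leq N^{2-\beta}$, and $R/pR$ is a field with $q=p^2$ elements. For each one-dimensional subspace $\ell$ of $(R/pR)^3$, let $\Lambda_\ell$ and $\Lambda_\ell'$ be the preimages in $R^3$ of $\ell$ and $\ell^\perp$. We will find an $\ell$ for which Lemma~\ref{lem:planes}, applied in $\Lambda_\ell$, controls most of the planes $y^\perp$ with $y\in\Lambda'_\ell\cap B(M)$.

\medskip\noindent\emph{Most planes have a short basis.} Write a non-zero $y\in\Lambda_\ell'\cap B(M)$ as $ry_0$, with $y_0$ primitive and $r\in R$ balanced. Let $L_0=R^3\cap y^\perp$ and $L=\Lambda_\ell\cap y^\perp$. Call $y$ \emph{$C$-round} if $\|r\|\leq C$ and $L$ has a basis $u,v\in B(Cn)$ with $u\times v=py_0$, such that every point of $L\cap B(N)$ is $au+bv$ for some $a,b\in R\cap B(CK)$. We claim that, for a suitable constant $C$, if we choose $\ell$ and then $y$ uniformly, then $y$ fails to be $C$-round with probability less than $\eta^2/100$ for large $N$.

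Up to an error of $o(1)$, we may instead choose $y\in R^3\cap B(M)$ first, and then choose $\ell$ among the $q+1$ subspaces orthogonal to it. For large $C_1$, with probability close to $1$ we have $|y|,|y^\sigma|\geq M/C_1$ and $\|r\|\leq C_1$. Each of the $O(M^{3/2})$ non-zero vectors of $R^3\cap B(M^{1/4})$ is orthogonal to $y$ with probability $O(M^{-2})$. So we may also assume that $L_0\cap B(M^{1/4})=\{0\}$.

The modules $L_0$ and $L$ have bases with cross products $y_0$ and $py_0$, respectively. By Lemma~\ref{lem:basis}, $L_0$ has a basis of length $O(M^{3/4})=o(n)$. Hence, for fixed $\delta>0$, it has $O(C_1^4\delta^4n^4/M^2)=O(C_1^4\delta^4q)$ points in $B(\delta n)$. The non-zero ones lie outside $pL_0$, because $pM^{1/4}/n\to\infty$. So each of them belongs to $\Lambda_\ell$ with probability $1/(q+1)$. For small $\delta$, it follows that $L\cap B(\delta n)=\{0\}$ with probability close to $1$. Lemma~\ref{lem:basis} then gives a basis $u,v\in B(O(n/\delta))$ of $L$. Since $u\times v$ has length $\asymp_{C_1}n^2$ in both embeddings, Cramer's rule gives the bound on $a$ and $b$. This proves the claim, and we fix such a $C$.

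\medskip\noindent\emph{Choice of $\ell$.} Let $\varphi:Y\to[0,1]$ be continuous and within $\eta/10$ in $L^1$ of the pullback of $\bT G'^\flat$. Consider the following properties of $\ell$.
\begin{enumerate}[(i)]
\item At most an $\eta/10$ fraction of $\Lambda_\ell'\cap B(M)$ is not $C$-round.
\item $\E_{z\in\Lambda_\ell\cap B(N)}1_A(z)\varphi(z/N,z)\geq\eta/2$.
\item On $\Lambda_\ell'$, the set $A$ has profile $G'$ at scale $M$.
\end{enumerate}
By Markov's inequality, (i) fails for at most an $\eta/10$ fraction of the $\ell$. Each vector outside $pR^3$ lies in exactly one $\Lambda_\ell$. So the mean over $\ell$ of the left side of (ii) tends to $\int G\varphi\geq0.9\eta$, and (ii) holds for a fraction at least $0.4\eta-o(1)$.

For (iii), consider the covariance of the events $y\in\Lambda_\ell'$ and $y'\in\Lambda_\ell'$. It is $O(q^{-3})$ if $y$ and $y'$ are linearly independent modulo $p$. The other pairs in $B(M)$ form an $O(q^{-2})$ fraction and have covariance $O(q^{-1})$. As $\Lambda_\ell'$ has index $q$, the mean of a bounded function over $\Lambda_\ell'\cap B(M)$ is therefore within $o(1)$ of its mean over $R^3\cap B(M)$, with probability $1-o(1)$. Apply this to a slowly growing part of a countable dense family of test functions. We obtain a choice $\ell=\ell(N)$ satisfying (i), (ii) and (iii).

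Pass to a subsequence along which $A$ has a profile $G_1$ on $\Lambda_\ell$ at scale $N$. By (ii),
\begin{equation}
\label{eq:lower}
\langle\bT G_1^\flat,G'^\flat\rangle\geq0.4\eta.
\end{equation}

\medskip\noindent\emph{The contradiction.} Let $\eps>0$, and take $\eps'\leq\eps$ as in Lemma~\ref{lem:planes}. Choose a continuous $F:Y\to[0,1]$ with $\|F-G_1\|_2\leq\eps'$. Put $g(z)=F(z/N,z)-1_A(z)$ on $\Lambda_\ell\cap B(N)$, and $g=0$ elsewhere.

Let $y\in A$ be $C$-round, with basis $u,v$. Then $A$ misses $L$. The set $L\cap B(N)$ has $\asymp_CK^4$ points. They become equidistributed in the set $Y\cap y^\perp$ of elements orthogonal to $y$ in every component, uniformly in $y$. Indeed, $u$ and $v$ have length $o(N)$, and $L$ and $L_0$ agree modulo every fixed integer.

Now, $\bT F^\flat(y)$ is also an average of $F$ over $Y\cap y^\perp$. It differs from the uniform average only in that the length of each component is distributed as in three dimensions instead of two. Its density with respect to the uniform measure is therefore at most $(3/2)^2\prod_\fp(1-q_\fp^{-2})^{-1}$, which is finite. Hence
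\[\bT F^\flat(y)\leq O_C\bigl(\E_{a,b\in R\cap B(CK)}\,g(au+bv)\bigr)+o(1).\]

A pair $(u,v)$ arises from $O_C(1)$ vectors $y$. The number of pairs in $\Lambda_\ell\cap B(Cn)$ is $\asymp_C(n^6/p^4)^2\asymp M^6/p^2$, which is the order of $|\Lambda_\ell'\cap B(M)|$. So (i), Lemma~\ref{lem:planes} and the Cauchy--Schwarz inequality give
\[\E_{y\in\Lambda_\ell'\cap B(M)}\,1_A(y)\,\bT F^\flat(y)\leq\eta/10+O_C(\sqrt\eps)+o(1).\]
The function $\bT F^\flat$ is continuous on $X$. By (iii), the left side tends to $\langle\bT F^\flat,G'^\flat\rangle$, which is at least $0.4\eta-\eps$ by \eqref{eq:lower}. This is impossible for small $\eps$.
\end{proof}

Next, we show that congruences are of no use in a colouring. For large primes, this follows from the bound
\begin{equation}
\label{eq:gap}
\|T_\fp b\|_2^2\leq q_\fp^{-1}\|b\|_2^2\qquad\text{whenever $b$ has mean zero.}
\end{equation}
To prove it, write $q=q_\fp$. Two independent points of $P_\fp$ agree modulo $\fp$ with probability $1/(q^2+q+1)$. So, conditioned on their being distinct modulo $\fp$, we have $|\E\,b(x)b(x')|\leq\|b\|_2^2/(q^2+q)$. Two independent points of a random line agree modulo $\fp$ with probability $1/(q+1)$. Otherwise they have the same conditional distribution as before, as $GL_3(R_\fp)$ is transitive on such pairs. Adding $1/(q+1)$ and $1/(q^2+q)$ gives \eqref{eq:gap}.

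For small primes, we use the fact that $x_1^2+x_2^2+x_3^2$ is isotropic over every $k_\fp$. For odd $\fp$, this follows from Hensel's lemma. For $\fp=(\sqrt2)$, it holds because every quadratic extension of $\Q_2$ splits the quaternions; see~\cite[Chapter~VI]{Lam05}. This is our reason for adjoining $\sqrt2$. Isotropy plays a similar role for $p$-adic unit-distance graphs in~\cite{BardestaniMallahi15}.

\begin{lem}
\label{lem:small}
Let $\Sigma$ be a finite non-empty set of primes of $R$, and let $P_\Sigma=\prod_{\fp\in\Sigma}P_\fp$. In every finite measurable partition of $P_\Sigma$, some part contains a set of orthogonal pairs of positive measure.
\end{lem}

\begin{proof}
By isotropy, each $k_\fp^3$ has a basis in which the dot product is a multiple of $2x_1y_1-x_2y_3-x_3y_2$. Let $R_\Sigma=\prod_{\fp\in\Sigma}R_\fp$. The points $(s:t:1)$ with $s,t\in R_\Sigma$ form an open set $\Omega\cong R_\Sigma^2$, in which orthogonality reads $t+t'=2ss'$. Define
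\[T_\Omega b(s,t):=\int b(s',2ss'-t)\,ds'.\]
It suffices to show that there are no functions $b_1,\dots,b_m\geq0$ on $\Omega$ with sum $1$ and with $\langle b_j,T_\Omega b_j\rangle=0$ for all $j$. Suppose that there are, and take $m$ minimal.

The operator $T_\Omega$ is compact. Indeed, for a character $\chi$ of $R_\Sigma$, let $h$ be the index of the ideal $\{s:\chi(2sR_\Sigma)=1\}$. On functions of the form $b(s)\chi(t)$, the operator is a finite Fourier transform of rank $h$ and norm $h^{-1/2}$. Each value of $h$ occurs for finitely many $\chi$.

The points $(s_1,s_1^2-r^2)$ with $r$ a unit form an open set. So we may assume that one of them, say $(s_1,t_1)$, is a density point of $A:=\{b_m>0\}$. Put $s_0=s_1-r$. Let $\xi$ be a high power of a generator of $\prod_{\fp\in\Sigma}\fp$, and define
\[\iota(s,t):=(s_0+\xi s,\ s_0^2+2\xi s_0s+\xi^2t).\]
This affine injection multiplies $t+t'-2ss'$ by $\xi^2$. So the functions $b_j\circ\iota$ have the same properties as the $b_j$.

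The neighbour of $\iota(s,t)$ with first coordinate $s_1+\xi s'$ has second coordinate
\[t_1+\xi\bigl(2s_0s'+2s(r+\xi s')-\xi t\bigr).\]
Take $s$, $t$ and $s'$ uniformly at random. Since $r+\xi s'$ is a unit, this neighbour has density at most $|R_\Sigma/2R_\Sigma|$ with respect to the uniform measure on $(s_1,t_1)+\xi\Omega$. So it lies in $A$ with probability tending to $1$ as $\xi\to0$. Almost no edge lies inside $A$, and hence $\int b_m\circ\iota\to0$. By compactness of $T_\Omega$, a weak limit of $(b_1\circ\iota,\dots,b_{m-1}\circ\iota)$ contradicts the minimality of $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
View the colour classes as subsets of $R^3\setminus\{0\}$. Fix $1\leq\beta_1<\beta_2<\dots\leq1.1$. Choose a sequence of values of $N$ along which class $j$ has a profile $G_j^{(l)}$ at scale $N^{\beta_l}$, for all $j$ and $l$. Pass to a subsequence of the indices $l$ along which each $G_j^{(l)}$ converges weakly, say to $G_j$, and put $\phi_j=G_j^\flat$. Apply Lemma~\ref{lem:mixing} to the scales indexed by $l<l'$, let $l'\to\infty$, and then let $l\to\infty$. We get
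\[\langle\phi_j,\bT\phi_j\rangle=0\qquad\text{for each }j.\]
By a diagonal argument, the $G_j$ are themselves the profiles of the colour classes along some sequence of scales, which we use from now on.

Let $0<\eps<1/2$, and let $\Sigma$ be the set of primes with $q_\fp\leq\eps^{-2}$. For $x\in P_\Sigma$, obtain a function $\phi_j^x$ on $P\times P$ from $\phi_j$ by fixing $x$ and averaging over the other primes. By \eqref{eq:gap}, $\bigotimes_{\fp\notin\Sigma}T_\fp$ is within $\eps$ in norm of the operator that takes the mean. So $\langle\phi_j^x,T\phi_j^y\rangle\leq\eps$ for almost every orthogonal pair $x,y\in P_\Sigma$.

As $T$ is compact, $P_\Sigma$ has a finite measurable partition such that each $T\phi_j^x$ varies by at most $\eps$ in $L^2$ on each part. Let $E$ be a part given by Lemma~\ref{lem:small}, and let $\phi_j^E$ be the mean of $\phi_j^x$ over $x\in E$. Then $\langle\phi_j^E,T\phi_j^E\rangle\leq3\eps$.

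Let $\eps\to0$ along a sequence for which each $\phi_j^E$ converges weakly. The limits $b_j$ are non-negative, sum to $1$, and satisfy $\langle b_j,Tb_j\rangle=0$. Apply Theorem~\ref{th:measurable} to the sets $\{b_j>0\}$. After replacing $c$ by $c\circ\sigma$ if necessary, $b_j$ is the indicator function of $\Delta_j'\times P$, where $\Delta_j':=\rho^{-1}\Delta_j$ for some $\rho\in O(3)$.

Call a non-zero $z\in R^3$ \emph{correct} if the point it spans lies in $\Delta'_{c(z)}$. The profile of the set of correct vectors has mean $\sum_j\langle\phi_j^E,b_j\rangle$ over the part of $Y$ lying above $E$, and this tends to $1$. Now apply the Lebesgue density theorem in $\prod_\fp R_\fp^3$. For every $\eta>0$, we obtain a coset $Z=z_0+DR^3$, with $D$ a positive integer, such that all but an $\eta$ fraction of $Z\cap B(N)$ is correct for large $N$.

Let $y\in R^3$ span a point outside $\overline{\Delta_i'}$. We must show that $c(y)\neq i$. A line $x^\perp$ meets $\Delta_j'$ if and only if $x\notin\overline{\Delta_j'}$. So $y^\perp$ contains a point $x\in\Delta_i'$, and the line $x^\perp$ passes through $y$ and meets the other three triangles. Hence there are $\zeta\in\R^3$ and reals $t_j$ such that $\zeta+t_jy$ spans a point of $\Delta_j'$ for each $j\neq i$. After scaling, $\zeta$ and these three vectors have length less than $1/2$.

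Choose $a_j\in DR$ with $a_j=t_jN+O(D)$ and $a_j^\sigma=O(D)$. Consider the vectors $z\in Z$ for which $(z,z^\sigma)/N$ lies in a small fixed neighbourhood of $(\zeta,0)$. For large $N$, each $z+a_jy$ lies in $Z\cap B(N)$ and spans a point of $\Delta_j'$. These vectors $z$ make up a fraction of $Z\cap B(N)$ that is bounded below independently of $\eta$ and $Z$. So, if $\eta$ is small enough, there is such a $z$ for which all three vectors $z+a_jy$ are correct. Then $y\times z$ has neighbours of all three colours $j\neq i$, and so it has colour $i$. It is orthogonal to $y$, and therefore $c(y)\neq i$.
\end{proof}

\begin{ai}
This paper was written by an AI model, Claude, taking~\cite{Noel26} as its starting point. None of the proofs relies on a computer calculation.
\end{ai}

\begin{thebibliography}{10}

\bibitem{BardestaniMallahi15}
M.~Bardestani and K.~Mallahi-Karai.
\newblock On a generalization of the {H}adwiger--{N}elson problem.
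\newblock arXiv:1507.05300, 2015.

\bibitem{BBM00}
J.~Bourgain, H.~Brezis, and P.~Mironescu.
\newblock Lifting in {S}obolev spaces.
\newblock {\em J. Anal. Math.}, 80:37--86, 2000.

\bibitem{CherkashinVoronov24}
D.~Cherkashin and V.~Voronov.
\newblock On the chromatic number of 2-dimensional spheres.
\newblock {\em Discrete Comput. Geom.}, 71(2):467--479, 2024.

\bibitem{Davies26}
J.~Davies.
\newblock Measurable obstructions for unmeasurable colourings.
\newblock arXiv:2610.12301, 2026.

\bibitem{ElZaharSauer85}
M.~El-Zahar and N.~Sauer.
\newblock The chromatic number of the product of two 4-chromatic graphs is 4.
\newblock {\em Combinatorica}, 5(2):121--126, 1985.

\bibitem{Ghebleh07}
M.~Ghebleh.
\newblock {\em Theorems and computations in circular colourings of graphs}.
\newblock PhD thesis, Simon Fraser University, 2007.

\bibitem{GodsilZaks88}
C.~D. Godsil and J.~Zaks.
\newblock Colouring the sphere.
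\newblock Research Report CORR 88-12, University of Waterloo, 1988.
\newblock arXiv:1201.0486.

\bibitem{HolmsenLee16}
A.~F. Holmsen and S.~Lee.
\newblock Orthogonal colorings of the sphere.
\newblock {\em Mathematika}, 62(2):492--501, 2016.
\newblock arXiv:1505.02514.

\bibitem{KochenSpecker67}
S.~Kochen and E.~P. Specker.
\newblock The problem of hidden variables in quantum mechanics.
\newblock {\em J. Math. Mech.}, 17(1):59--87, 1967.

\bibitem{KKV26}
M.~Koshelev, A.~Kupavskii, and V.~Voronov.
\newblock Ordinary and measurable colorings of {E}uclidean three-space.
\newblock arXiv:2610.18907, 2026.

\bibitem{Lam05}
T.~Y. Lam.
\newblock {\em Introduction to Quadratic Forms over Fields}.
\newblock American Mathematical Society, Providence, RI, 2005.

\bibitem{Lovasz79}
L.~Lov\'asz.
\newblock On the {S}hannon capacity of a graph.
\newblock {\em IEEE Trans. Inform. Theory}, 25(1):1--7, 1979.

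\bibitem{Noel26}
J.~A. Noel.
\newblock Orthogonal pairs in maps from the sphere to the circle.
\newblock arXiv:2609.22680, 2026.

\bibitem{OpenAI26}
OpenAI.
\newblock The {E}uclidean plane is not five-colorable.
\newblock Preprint, \url{https://github.com/openai/math}, 2026.

\end{thebibliography}
\end{document}
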